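\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\rs}{{\upharpoonright}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Add}{Add}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}


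\begin{document}

\title{Derived topologies at successors of singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Relative to supercompact cardinals, we construct a model in which the least nonisolated points of the derived topologies $\tau_2,\tau_3,\tau_4,\ldots$ on the ordinals are $\aleph_{\omega+1},\aleph_{\omega^\omega+1},\aleph_{\omega^{\omega^\omega}+1},\ldots$, and the least nonisolated point of $\tau_\omega$ is $\aleph_{\varepsilon_0+1}$. Each of these values is the least that ZFC allows. In particular, a successor cardinal can be $\omega$-stationary, which answers a question of Benhamou and Zhang. We also prove in ZFC that $\tau_{\omega+1}$ is discrete below $\aleph_{\omega_1+1}$. Finally, we show that $\aleph_{\varepsilon_0+1}$ can be $\omega$-reflecting without being $3$-simultaneously reflecting.
\end{abstract}

\maketitle

\tableofcontents

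\section{Introduction}

Some reflection properties of large cardinals can also hold at small cardinals. The standard example is the simultaneous reflection of pairs of stationary sets. It follows from weak compactness and fails at every successor of a regular cardinal, and Magidor \cite{Mag82} proved that it can hold at $\aleph_{\omega+1}$, the first remaining candidate. In this article we prove the corresponding theorem for all finite iterates of this property, and for their conjunction.

\begin{definition}[Bagaria \cite{Bag}]
A set $A$ of ordinals is \emph{$0$-stationary} in $\delta$ if it is unbounded in $\delta$. For $\xi>0$, it is \emph{$\xi$-stationary} in $\delta$ if for each $\zeta<\xi$, any set which is $\zeta$-stationary in $\delta$ is $\zeta$-stationary in some element of $A\cap\delta$. The \emph{$\xi$-s-stationary} sets are defined by the same recursion, except that any two sets which are $\zeta$-s-stationary in $\delta$ must be $\zeta$-s-stationary in a common element of $A\cap\delta$. An ordinal is \emph{$\xi$-reflecting}, or \emph{$\xi$-stationary}, if it is $\xi$-stationary in itself. It is \emph{$\xi$-s-reflecting} if it is $\xi$-s-stationary in itself.
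\end{definition}

These notions come from the topological semantics of provability logic (see \cite{BG2}). Let $\tau_0$ be the interval topology on the ordinals, and write $d_\xi(A)$ for the set of $\tau_\xi$-limit points of $A$. Let $\tau_{\xi+1}$ be generated by $\tau_\xi$ and the sets $d_\xi(A)$, and at limit stages take the topology generated by the earlier ones. These are the \emph{derived topologies}. By \cite[Proposition 2.10 and Theorem 2.11]{Bag}, we have $\delta\in d_\xi(A)$ exactly when $A$ is $\xi$-s-stationary in $\delta$. So the nonisolated points of $\tau_\xi$ are the $\xi$-s-reflecting ordinals.

A basic problem is to find out where such points can occur. Bagaria \cite{Bag} obtained them from indescribable cardinals, and Cody \cite{Cody} extended both the topologies and the indescribability hierarchy by diagonalization. In $L$, a regular cardinal is $(\xi+1)$-reflecting, for $\xi>0$, if and only if it is $\Pi^1_\xi$-indescribable \cite{Jen,BMS,Bag,BW,BC}. Outside $L$ less is needed. Extending work of Mekler and Shelah \cite{MS}, Bagaria, Magidor and Mancilla \cite{BMM} forced higher reflection from hypotheses weaker than the corresponding indescribability. Benhamou and Zhang \cite{BZ} obtained it at cardinals below the continuum, and at an inaccessible cardinal which is not weakly compact. In all of these results the reflecting cardinal is weakly inaccessible, and Benhamou and Zhang asked whether a successor cardinal can be $\omega$-stationary \cite[Question 5.2]{BZ}. We know of no earlier model with even a $3$-reflecting successor cardinal.

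We answer this question, and we determine the least possible position of the first nonisolated point of $\tau_\xi$ for every $\xi\leq\omega$. Define $\ell(0)=0$ and $\ell(\gamma+\omega^\beta)=\beta$, and let $\ell^n$ be the $n$-th iterate of $\ell$. Our main result, Theorem \ref{theorem_main}, produces from supercompact cardinals a model in which, for all $\alpha$ below the first inaccessible cardinal and all $1\leq n<\omega$,
\[\aleph_{\alpha+1}\text{ is $(n+1)$-s-reflecting}\iff\aleph_{\alpha+1}\text{ is $(n+1)$-reflecting}\iff\ell^n(\alpha)>0.\]
In this model the least nonisolated points of $\tau_2,\tau_3,\tau_4,\ldots$ and of $\tau_\omega$ are
\[\aleph_{\omega+1},\quad\aleph_{\omega^\omega+1},\quad\aleph_{\omega^{\omega^\omega}+1},\quad\ldots\quad\text{and}\quad\aleph_{\varepsilon_0+1}.\]
Theorem \ref{theorem_lower} states that none of these values can be lowered. It also shows that countable indices do not suffice for the next topology: $\tau_{\omega+1}$ has no nonisolated point below $\aleph_{\omega_1+1}$.

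\begin{remark}
The case $\kappa=\aleph_{\omega^\omega+1}$ shows the idea of the proof. We do not obtain $3$-s-reflection by reflecting a $\Pi^1_2$ statement. Instead we build an ultrafilter $W$ on $\kappa$ which contains no $\tau_2$-discrete set, and we force the punctured $\tau_2$-neighborhoods of $\kappa$ to be generated by the $\tau_2$-open members of $W$. Then $X$ is $2$-s-stationary in $\kappa$ if and only if $d_2(X)\cap\kappa\in W$, so any two such sets reflect together. For this we must add, for every open $O\in W$, a stationary set which reflects only inside $O$. Thus higher reflection is obtained by destroying many instances of ordinary reflection. The main difficulty is to keep the remaining instances, at the right cofinalities.
\end{remark}

Several ingredients have a history. The use of $\ell$ to compare ranks, and the idea of refining a topology maximally so that the next one has the largest possible ranks, are due to Beklemishev and Gabelaia \cite{BG1}. Their topologies on $\varepsilon_0$ are chosen freely, and they are not the derived topologies. Stationary sets which reflect only at prescribed cofinalities were forced, together with stationary reflection, by Cummings and Lambie-Hanson \cite{CLH,LH}. Recovering compactness by destroying a generic counterexample goes back to Kunen \cite{Kun}. Removing in advance the stationary sets which would not survive this is a method of Cummings, Foreman and Magidor \cite{CFM}. The underlying collapse of supercompact cardinals follows \cite{Mag82}.

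In Section \ref{section_ranks} we prove the lower bounds and isolate the properties required of $W$. In Section \ref{section_iteration} we describe a class of iterations and prove their closure properties. In Section \ref{section_large} we use supercompactness to define a notion of largeness which survives the iterands. In Section \ref{section_main} we construct the ultrafilters and prove the main theorem. Finally, in Section \ref{section_separation}, we use two ultrafilters in place of one to separate $\omega$-reflection from $3$-s-reflection.

\section{Ranks in the derived topologies}\label{section_ranks}

In this section we work in ZFC. We write $\cl_n$ for the $\tau_n$-closure. We write $\F^n_\delta$ for the filter on $\delta$, possibly improper, generated by the sets $O\cap\delta$ with $\delta\in O\in\tau_n$. Whether $\delta\in d_n(A)$ depends only on $A\cap\delta$ and $P(\delta)$. The set $d_1(A)$ consists of the ordinals of uncountable cofinality in which $A$ is stationary. When discussing subsets of a fixed cardinal $\kappa$, we compute $d_n$ and $\cl_n$ in the open subspace $\kappa$, except in assertions of the form $\kappa\in d_n(A)$. A \emph{basic} $\tau_{n+1}$-neighborhood of $\delta>0$ is an intersection of an interval $(\gamma,\delta]$ with finitely many sets $d_m(X)$, where $m\leq n$. Notice that it is $\tau_n$-closed.

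The topology $\tau_n$ is Hausdorff and scattered. Let $\rho_n(\delta)$ be the Cantor--Bendixson rank of $\delta$ in $\tau_n$. Every neighborhood of $\delta$ contains points of all smaller ranks, and in some neighborhood of $\delta$ all other points have smaller rank. Hence $\{\rho_n\leq\xi\}$ is $\tau_n$-open, and $\{\rho_n>\xi\}=d_n(\{\rho_n\geq\xi\})$ is $\tau_{n+1}$-open. An easy induction shows that $\rho_1(\delta)$ is the order type of the set of infinite regular cardinals below $\cf\delta$.

A map $c:\gamma\to\delta$ between limit ordinals is \emph{normal} if it is increasing, continuous and cofinal, and $c(0)=0$.

\begin{lemma}\label{lemma_invariance}
Suppose $c:\gamma\to\delta$ is normal and $1\leq n<\omega$. Then $\delta\in d_n(A)$ if and only if $\gamma\in d_n(c^{-1}A)$. Consequently $\rho_n(\delta)=\rho_n(\gamma)$, and $c$ is $\tau_n$-continuous.
\end{lemma}

\begin{proof}
The case $n=1$ is standard. For the induction step, note that $\delta\in d_{n+1}(A)$ if and only if
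\[\delta\in d_n(A\cap d_n(X_1)\cap\cdots\cap d_n(X_k))\]
whenever $k\geq0$ and $\delta\in d_n(X_l)$ for $1\leq l\leq k$. By the inductive hypothesis for the initial segments of $c$, the sets $c^{-1}d_n(X)$ and $d_n(c^{-1}X)$ contain the same limit ordinals below $\gamma$. The nonlimit ordinals have no $\tau_n$-limit point, and every subset of $\gamma$ has the form $c^{-1}X$. So the displayed condition transfers between $\delta$ and $\gamma$. Continuity follows at once, and the equality of ranks follows by induction on $\gamma$.
\end{proof}

The next inequality is the familiar rank estimate from the study of GLP-spaces (compare \cite{BG1}).

\begin{lemma}\label{lemma_rank}
For all $n<\omega$ and all $\delta$ we have $\rho_{n+1}(\delta)\leq\ell(\rho_n(\delta))$.
\end{lemma}

\begin{proof}
We use induction on $\delta$. The case $\rho_n(\delta)=0$ is clear. If $\rho_n(\delta)=\gamma+\omega^\beta$, then $\gamma\leq\rho_n<\gamma+\omega^\beta$ on a set in $\F^{n+1}_\delta$, and we may intersect this set with $\{\rho_n>\gamma\}$. On the resulting set $\ell\circ\rho_n<\beta$, and hence $\rho_{n+1}<\beta$. So $\rho_{n+1}(\delta)\leq\beta$.
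\end{proof}

Let $e_0=1$ and $e_{n+1}=\omega^{e_n}$. Then $e_n$ is the least $\alpha$ with $\ell^n(\alpha)>0$, and $\sup_ne_n=\varepsilon_0$.

\begin{theorem}\label{theorem_lower}
Suppose $\delta$ is an ordinal and $1\leq n<\omega$.
\begin{enumerate}
\item If $\delta$ is $(n+1)$-s-reflecting then $\cf\delta\geq\aleph_{e_n+1}$.
\item If $\delta$ is $\omega$-s-reflecting then $\cf\delta\geq\aleph_{\varepsilon_0+1}$.
\item If $\delta$ is $(\omega+1)$-s-reflecting then $\cf\delta$ is not the successor of a singular cardinal of cofinality $\omega$. In particular, $\cf\delta\geq\aleph_{\omega_1+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\ell(\alpha)\geq\beta>0$ then $\alpha\geq\omega^\beta$. So by Lemma \ref{lemma_rank}, $\rho_{n+1}(\delta)>0$ implies $\rho_1(\delta)\geq e_n$. This gives (1) and (2).

For (3), suppose that $\delta$ is not isolated in $\tau_\omega$ and that $\cf\delta=\lambda^+$, where $\lambda$ is the supremum of an increasing sequence $\langle\lambda_k:k<\omega\rangle$ of regular cardinals. The sets $P_k=\{\eta:\lambda_k<\cf\eta\leq\lambda_{k+1}\}$ are $\tau_2$-open. Using a club in $\delta$ of order type $\lambda^+$, choose a $\tau_2$-neighborhood $N$ of $\delta$ with $N\setminus\{\delta\}\subseteq\bigcup_kP_k$. Let
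\[X=\bigcup_{k<\omega}\{\eta\in P_k\cap\delta:\rho_{k+2}(\eta)=0\}.\]
A point of $P_k$ is either $\tau_{k+2}$-isolated or lies in the $\tau_\omega$-open set $P_k\cap\{\rho_{k+2}>0\}$, which misses $X$. So $d_\omega(X)$ misses every $P_k$.

Now let $O\subseteq\delta+1$ be a $\tau_m$-open neighborhood of $\delta$, where $m<\omega$. The $\tau_\omega$-neighborhood $O\cap N\cap\{\eta:\cf\eta>\lambda_m\}$ contains a point other than $\delta$, so $O\cap P_k\neq\emptyset$ for some $k\geq m$. This set is $\tau_{k+2}$-open, so it meets $X$. Thus $N\cap d_\omega(X)=\{\delta\}$, and $\delta$ is isolated in $\tau_{\omega+1}$. The last assertion follows because, by Lemma \ref{lemma_rank}, the cofinality of a $2$-s-reflecting ordinal is not the successor of a regular cardinal.
\end{proof}

Next we give a sufficient condition for equality in Lemma \ref{lemma_rank}. Suppose $\kappa$ is the successor of a singular cardinal. Put
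\[r_1=\rho_1(\kappa),\qquad r_{n+1}=\ell(r_n),\qquad D=\{n\geq1:r_{n+1}>0\}.\]
So $n\in D$ exactly when $r_n$ is a limit ordinal, and $D$ is a nonempty initial segment of the positive integers. For $O,E\subseteq\kappa$ and $n\geq2$ let
\[Y(n,O,E)=d_n(E)\setminus\cl_2(d_n(E)\setminus O).\]
This is a $\tau_{n+1}$-open subset of $O$.

\begin{definition}\label{definition_guiding}
An ultrafilter $W$ on $\kappa$ is \emph{guiding} if the following hold.
\begin{enumerate}[(a)]
\item $W$ contains all clubs, and it contains $d_1(S)$ for all stationary $S\subseteq\kappa$.
\item $\{\delta<\kappa:\rho_n(\delta)\geq\xi\}\in W$ whenever $n\geq1$ and $\xi<r_n$.
\item If $2\leq n\in D$, then $W$ contains no $\tau_n$-discrete set.
\item For every $\tau_2$-open $O\in W$ there is a stationary $B\subseteq\kappa$ with $d_1(B)\subseteq O$.
\item If $n\geq2$, $n+1\in D$ and $O\in W$ is $\tau_{n+1}$-open, then $Y(n,O,E)\in W$ for some $E\subseteq\kappa$.
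\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma_guiding}
Suppose $W$ is a guiding ultrafilter on $\kappa$. Then $\F^2_\kappa$ is generated by the $\tau_2$-open members of $W$, and $\rho_n(\kappa)=r_n$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Let $(*_n)$ be the statement that $\F^n_\kappa$ is generated by the $\tau_n$-open members of $W$. Clauses (a) and (d) give $(*_2)$. Suppose that $2\leq n\in D$ and $(*_n)$ holds. Since $\cl_n(X)\setminus d_n(X)$ is $\tau_n$-discrete, (c) gives
\[\kappa\in d_n(X)\iff\cl_n(X)\in W\iff d_n(X)\in W.\]
Hence $\F^{n+1}_\kappa\subseteq W$. Suppose also that $n+1\in D$, and let $O$ and $E$ be as in (e). Then $\kappa\in d_n(E)$, and $\kappa\setminus\cl_2(d_n(E)\setminus O)\in\F^2_\kappa$ by $(*_2)$. So $Y(n,O,E)$, and therefore $O$, belongs to $\F^{n+1}_\kappa$. This proves $(*_{n+1})$.

We conclude that $\F^{n+1}_\kappa\subseteq W$ for all $n\in D$. By (b), this implies $\rho_{n+1}(\kappa)\geq r_{n+1}$, an inequality which is trivial for $n\notin D$. The reverse inequalities follow by induction from Lemma \ref{lemma_rank}.
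\end{proof}

Guiding ultrafilters also make the two kinds of higher stationarity coincide.

\begin{lemma}\label{lemma_coincide}
Suppose there is no weakly inaccessible cardinal below $\Lambda$, and every successor of a singular cardinal below $\Lambda$ carries a guiding ultrafilter. Let $\delta<\Lambda$. Then $\rho_{n+1}(\delta)=\ell(\rho_n(\delta))$ for $1\leq n<\omega$. Moreover, for $n\leq\omega$, a set is $n$-stationary in $\delta$ if and only if it is $n$-s-stationary in $\delta$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemmas \ref{lemma_invariance} and \ref{lemma_guiding} when $\cf\delta$ is the successor of a singular cardinal. Otherwise $\ell(\rho_1(\delta))=0$, and it follows from Lemma \ref{lemma_rank}.

The second assertion is clear for $n\leq1$, and the case $n=\omega$ follows from the finite cases. To pass from $n\geq1$ to $n+1$, it suffices to show that if $\rho_n(\delta)>0$, then every member of $\F^{n+1}_\delta$ includes a set $d_n(X)\cap\delta$ with $\delta\in d_n(X)$.

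For $n=1$ we may assume, by Lemma \ref{lemma_invariance}, that $\delta$ is regular. Then either (d) applies, or $\delta$ is the successor of a regular cardinal and has a nonreflecting stationary subset. Let $n\geq2$. If $\rho_n(\delta)=\xi+1$, take a basic $\tau_n$-neighborhood of $\delta$ whose other points have rank at most $\xi$, and let $X$ be the set of its points of rank $\xi$. Then $d_n(X)=\{\delta\}$. If $\rho_n(\delta)$ is a limit ordinal, then $\rho_{n+1}(\delta)>0$, so every basic $\tau_{n+1}$-neighborhood $X$ of $\delta$ satisfies $\delta\in d_n(X)\subseteq X$.
\end{proof}

\section{Iterations which restrict reflection}\label{section_iteration}

Let $\sigma$ be regular and uncountable. We call a poset \emph{$\sigma$-closed} if it has a dense subset in which decreasing sequences of length less than $\sigma$ have lower bounds. It is \emph{$\sigma$-strategically closed} if the player who moves at even stages, including limits, has a strategy for producing a decreasing sequence of length $\sigma$. We apply the same adjectives to the corresponding generic extensions. An extension is \emph{$\sigma$-distributive} if it has no new sequences of ordinals of length less than $\sigma$.

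Both closure properties are preserved by two-step iterations and persist to $\sigma$-distributive extensions. Both imply that stationary subsets of ordinals of cofinality $\sigma$ are preserved. We use these facts and the product lemma freely. Auxiliary generic filters are always chosen to be mutually generic. We also need the following well-known fact about approachable sets (see \cite[Section 3]{Eis}).

\begin{fact}\label{fact_approachable}
Suppose $\sigma<\kappa$ are regular and $|\gamma|^{<\sigma}<\kappa$ for all $\gamma<\kappa$. Then every stationary subset of $\kappa\cap\cof({<}\sigma)$ remains stationary in the ordinal $\kappa$ after $\sigma$-closed forcing.
\end{fact}

For a regular uncountable $\theta$, let $\Add(\theta)$ be the set of functions $b:\zeta\to2$ with $\zeta<\theta$, ordered by extension. For $O\subseteq\theta$, let $\T(\theta,O)$ consist of those $b$ such that $d_1(b^{-1}\{1\})\subseteq O$. This poset adds a set $B\subseteq\theta$ with $d_1(B)\subseteq O$; for convenience we remove $0$ from $B$. It is $\theta$-strategically closed, by the strategy of appending a $0$ to the union of the previous moves. The set $B$ is stationary, since we may append a $1$ to the union of an $\omega$-sequence of conditions which decide more and more elements of a club.

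\begin{lemma}\label{lemma_transfer}
Suppose $\kappa$ is regular in $M$, that $M'$ is a $\theta$-distributive extension of $M$ in which $\theta$ is regular and uncountable, and that $c:\theta\to\kappa$ is a normal map in $M'$. The following hold in $M'$.
\begin{enumerate}
\item For $O\in P(\kappa)^M$, the poset $\T(\kappa,O)^M$ is equivalent to $\T(\theta,c^{-1}O)$ followed by a $\theta$-closed poset. If $B$ is the generic set, then the first factor adds $c^{-1}B$.
\item For $X\subseteq\kappa$, the poset $\Add(\kappa)^M$ is equivalent to $\Add(\theta)$ followed by a $\theta$-closed poset. If $E$ is the generic set, then the first factor adds $c^{-1}(E\mathbin\triangle X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pass to the dense set of conditions whose domain is in $\ran c$. The proper initial segments of $c$ are in $M$, and stationarity in ordinals of cofinality less than $\theta$ is absolute between the two models. In (1), the map $b\mapsto b\circ c$ is a projection, since we can copy an extension of $b\circ c$ along $c$ and put $0$ in all other new places. The union of a decreasing sequence of fewer than $\theta$ conditions of the quotient belongs to $M$ and has some domain $c(\eta)$. Suppose the union is not a term of the sequence and is stationary in $c(\eta)$. Then the generic set of the first factor is stationary in $\eta$, so $c(\eta)\in O$. Hence the union is always a condition of the quotient. For (2), use $b\mapsto(b+1_X)\circ c$, with addition modulo $2$.
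\end{proof}

\subsection{The iteration}

Let $\Omega$ be the least inaccessible limit of supercompact cardinals, and let $\theta^*$ denote the least supercompact cardinal above $\theta$. Define the \emph{levels} $\theta_\alpha$, for $\alpha<\Omega$, by
\[\theta_0=\omega_1,\qquad\theta_{\alpha+1}=\theta_\alpha^*,\qquad\theta_\alpha=\Big(\sup_{\beta<\alpha}\theta_\beta\Big)^+\text{ for limit $\alpha$}.\]
Levels of the last kind are \emph{critical}; they are successors of singular cardinals. The other levels are \emph{ordinary}. From now on $\sigma$ and $\sigma'$ denote ordinary levels. The ordinals in $[\theta,\theta^*)$ are the \emph{coordinates of level $\theta$}.

We consider iterations $\langle\P_\gamma:\gamma\leq\Omega\rangle$ with an iterand $\dot\Q_i$ at each coordinate $i$. A condition of $\P_\gamma$ is a function $p$ on a set of coordinates below $\gamma$ such that each $p(i)$ is a $\P_i$-name for an element of $\dot\Q_i$, and
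\[|\dom p\cap[\theta,\theta^*)|<\theta\quad\text{for every level $\theta$}.\]
At $\Omega$ we take the direct limit. We write $G_\gamma$ for the generic filter and $M_\gamma$ for $V[G_\gamma]$. Each coordinate $i$ of level $\theta$ has one of the following three types, fixed in $V$, and $\dot\Q_i$ has rank less than $\theta^*$.
\begin{itemize}
\item At a \emph{closed coordinate}, all decreasing sequences in $\Q_i$ of length less than $\theta$ have lower bounds. The coordinate $\theta$ is closed, and $\Q_\theta=\Add(\theta)$.
\item At a \emph{trace coordinate}, $\Q_i$ is some $\T(\theta,O)$ below a condition. It adds a set $B_i$.
\item At a \emph{club coordinate}, $\Q_i$ consists of the closed bounded subsets of $\theta\setminus S_i$, ordered by end extension. The set $S_i$ must be null at $i$, as defined below.
\end{itemize}
We will verify inductively that $\theta$ is regular in $M_i$. The iterands are chosen in Section \ref{section_main}. The results of this section apply to every choice, and to every initial segment of such an iteration.

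By a $\Delta$-system argument, $\P_\sigma$ has the $\sigma$-chain condition, and it has size at most $\sigma$. In $M_\sigma$, let $\P_{\sigma,\gamma}$ be the usual tail of the iteration. It consists of the conditions with domain contained in $[\sigma,\gamma)$, ordered modulo $G_\sigma$. Let $G_{\sigma,\gamma}$ be its generic filter. By the chain condition, the domains of fewer than $\sigma$ of its conditions are covered by the domain of a single condition.

By a \emph{run} in $\P_{\sigma,\gamma}$ we mean a decreasing sequence $q=\langle q_\eta:\eta<\lh q\rangle\in M_\sigma$ with $\lh q<\sigma$. We write $q|\zeta$ for its initial segment of length $\zeta$, and $q\rs\beta$ for $\langle q_\eta\rs\beta:\eta<\lh q\rangle$. We put $\supp q=\bigcup_\eta\dom q_\eta$.

Suppose $i$ is a trace coordinate, a club coordinate or the first coordinate of a level. Let $h_p(i)$ be the height of $p(i)$, that is, its supremum at a club coordinate and its domain otherwise. This ordinal is computed in $M_i$. We put $h_p(i)=0$ for $i\notin\dom p$, and $h_q(i)=\sup_\eta h_{q_\eta}(i)$ for a run $q$. The letter $a$ always denotes a finite set of trace coordinates.

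\begin{definition}
Let $I(\sigma,\gamma,a)$ be the set of trace coordinates in $[\sigma,\gamma)\setminus a$. In $M_\gamma$, let $\K(\sigma,\gamma,a)$ be the set of runs $q$ with terms in $G_{\sigma,\gamma}$ such that
\[h_{q|\zeta}(i)\notin B_i\quad\text{for all $i\in I(\sigma,\gamma,a)$ and all limit $\zeta\leq\lh q$},\]
ordered by end extension. We write $M_\gamma^{\sigma,a}$ for an extension of $M_\gamma$ by this poset.

Suppose $\theta$ is a level and $\theta<\gamma<\theta^*$. A set $S\subseteq\theta$ in $M_\gamma$ is \emph{null at $\gamma$} if, for all $\sigma\leq\theta$ and all $a$, the poset $\K(\sigma,\gamma,a)$ forces that some club in $\theta$ is disjoint from $S$.
\end{definition}

Thus $\K(\sigma,\gamma,a)$ destroys the stationarity of the sets $B_i$ above $\sigma$, with finitely many exceptions. The club coordinates remove sets which survive none of these posets.

\subsection{Distributivity}

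A run $q$ of limit length is \emph{$a$-safe} if, for every club coordinate $i\in\supp q$, the poset $\P_{\sigma,i}$ forces that $q\rs i\in\K(\sigma,i,a)$ implies $h_q(i)\notin S_i$. In the next lemma, the \emph{quotient} is the poset $\{p\in\P_{\sigma,\gamma}:p\rs\beta\in G_{\sigma,\beta}\}$ of $M_\beta$.

\begin{lemma}\label{lemma_limit}
Suppose $\sigma\leq\beta\leq\gamma$ and $a\cap[\beta,\gamma)=\emptyset$. Let $q$ be an $a$-safe run in $\P_{\sigma,\gamma}$ with $q\rs\beta\in\K(\sigma,\beta,a)$. Suppose that for each $\zeta<\lh q$, some term of $q$ forces in the quotient that $q|\zeta\in\K(\sigma,\gamma,a)$. Then some condition $p$ forces in the quotient that $q\in\K(\sigma,\gamma,a)$. If $\beta=\sigma$, we may take $p$ to be a lower bound for $q$.
\end{lemma}

\begin{proof}
Choose a permissible domain in $[\beta,\gamma)$ which covers $\supp q\setminus\beta$. Using a $\P_\sigma$-name for $q$, let $p(i)$ name the following object. At a closed coordinate it is a lower bound for the $q_\eta(i)$. At a trace coordinate it is their union followed by a $0$. At a club coordinate it is the closure of their union. If $i\notin\supp q$, or if this does not give a condition, we use the trivial condition.

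We check by induction on $i\in[\beta,\gamma]$ that $p\rs i$ extends every $q_\eta\rs[\beta,i)$ modulo $G_\beta$ and forces $q\rs i\in\K(\sigma,i,a)$. Limit steps and closed coordinates are immediate, and club coordinates are handled by safety. At a trace coordinate, let $b$ be the union, and suppose that it is not one of the $q_\eta(i)$. If $h_q(i)$ has uncountable cofinality, then the nonzero ordinals $h_{q|\zeta}(i)$, for limit $\zeta<\lh q$, form a club in $h_q(i)$. By hypothesis $b$ vanishes on this club. So in every case $b^\frown0$ is a condition, and it forces $h_q(i)\notin B_i$.
\end{proof}

Suppose $\Phi$ assigns a dense open set to each run. A run $q$ of limit length \emph{obeys} $\Phi$ if, for each $\zeta<\lh q$, some term of $q$ belongs to $\Phi(q|\zeta)$.

\begin{proposition}\label{proposition_distributive}
Suppose $\sigma\leq\gamma$. The following hold in $M_\sigma$.
\begin{enumerate}
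\item For each $a$ there is a function $\Phi$ such that every run in $\P_{\sigma,\gamma}$ which obeys $\Phi$ is $a$-safe.
\item Every intersection of fewer than $\sigma$ dense open subsets of $\P_{\sigma,\gamma}$ is dense.
\end{enumerate}
In particular, in $M_\gamma$, any fewer than $\sigma$ elements of $G_{\sigma,\gamma}$ have a lower bound in $G_{\sigma,\gamma}$.
\end{proposition}

\begin{proof}
We proceed by induction on $\gamma$, for all $\sigma$ at once. Statement (2) follows from (1) with $a=\emptyset$. Indeed, build a run through the given dense sets with $q_\zeta\in\Phi(q|\zeta)$ for all $\zeta$, and at limit stages go below the condition given by Lemma \ref{lemma_limit}. So it suffices to prove (1), which is trivial for $\gamma=\sigma$. Fix $a$. For $\beta<\gamma$, let $\Phi_\beta$ be the function obtained for $\sigma$, $\beta$ and $a$. Cofinalities below are computed in $V$.

\emph{Case 1: $\gamma=i+1$.} If $i$ is not a club coordinate, we simply pull back $\Phi_i$. Suppose $i$ is a club coordinate of level $\theta$, and let $\K=\K(\sigma,i,a)$. We first find in $M_i$ a function $F:\K\to G_{\sigma,i}$ with the following property:
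\begin{quote}
if $q\in\K$ has limit length and each $F(q|\zeta)$, for $\zeta<\lh q$, is extended by a term of $q$, then $h_q(\theta)\notin S_i$.
\end{quote}

Let $\dot C$ be a $\K$-name for a club disjoint from $S_i$. For $u\in\K$ and $p\in G_{\sigma,i}$, choose a proper extension $f(u,p)$ of $u$ whose last term extends $p$, and which forces that $\dot C$ has an element between $h_p(\theta)$ and $h_{f(u,p)}(\theta)$. Given $q\in\K$, define $u_\zeta$ for $\zeta\leq\lh q$ as follows. Start with the empty run, and take unions at limits. Call $\zeta$ \emph{active} if $q_\zeta$ extends all terms of $u_\zeta$. In that case let $u_{\zeta+1}=f(u_\zeta,q_\zeta)$, and otherwise let $u_{\zeta+1}=u_\zeta$.

If the active stages are cofinal in a limit $\zeta$, then $u_\zeta$ and $q|\zeta$ are mutually cofinal, so they have the same heights. Hence $u_\zeta\in\K$, and $u_\zeta$ forces $h_{q|\zeta}(\theta)\in\dot C$. Let $F(q)$ be a lower bound in $G_{\sigma,i}$ for the terms of $u_{\lh q}$. If $q$ is as in the displayed property, then its active stages are cofinal in $\lh q$, so $h_q(\theta)\notin S_i$.

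Now work in $M_\sigma$, with a name $\dot F$ for $F$. Let $p\in\Phi(q)$ if $p\rs i\in\Phi_i(q\rs i)$ and one of the following holds.
\begin{itemize}
\item $p\rs i$ forces $q\rs i\notin\K$.
\item $p\rs i$ forces $q\rs i\in\K$, decides $\dot F(q\rs i)$ and extends its value, and forces both $h_p(i)>h_q(\theta)$ and $h_p(\theta)>h_q(i)$.
\end{itemize}
This set is dense and open. If $q$ obeys $\Phi$ and $q\rs i\in\K$, then $h_q(i)=h_q(\theta)\notin S_i$.

\emph{Case 2: $\gamma$ is a limit and $\cf\gamma=\nu<\sigma$.} Let $\langle\gamma_\xi:\xi<\nu\rangle$ be increasing and cofinal in $[\sigma,\gamma)$. Let $\Phi(q)$ be the set of $p$ such that $p\rs\gamma_\xi\in\Phi_{\gamma_\xi}(q\rs\gamma_\xi)$ for all $\xi$. Only the density of this set needs proof.

Fix $p$, and let $\Psi_\xi$ be the function obtained for $\sigma$, $\gamma_\xi$ and $\emptyset$. We build a run $u$ of length $\nu$ such that $u_\zeta\in\Phi_{\gamma_\zeta}(q\rs\gamma_\zeta)$, $u_\zeta\leq p\rs\gamma_\zeta$, and
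\[u_\zeta\rs\gamma_\xi\in\Psi_\xi((u|\eta)\rs\gamma_\xi)\quad\text{for all $\xi,\eta\leq\zeta$}.\]
These requirements can be met by (2) for $\gamma_\zeta$. At a limit $\zeta\leq\nu$, the run $(u|\zeta)\rs\gamma_\xi$ obeys $\Psi_\xi$ for each $\xi<\zeta$, so $u|\zeta$ is $\emptyset$-safe. Lemma \ref{lemma_limit} gives a lower bound with domain contained in $\sup_{\xi<\zeta}\gamma_\xi$, and we continue below it. The last of these bounds extends $p$ and lies in $\Phi(q)$.

\emph{Case 3: $\cf\gamma\geq\sigma$ and every condition has domain bounded in $\gamma$.} For a run $q$, let $\gamma(q)<\gamma$ be the least ordinal $\geq\sigma$ which includes $\supp q$. Let $\Phi(q)$ be the set of $p$ such that $p\rs\beta\in\Phi_\beta((q|\zeta)\rs\beta)$ whenever $\xi,\zeta\leq\lh q$ and $\beta=\gamma(q|\xi)$. This set is dense by (2) for $\gamma(q)$. If $q$ obeys $\Phi$, then $q\rs\gamma(q|\xi)$ is $a$-safe for all $\xi<\lh q$, and therefore so is $q$.

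\emph{Case 4: otherwise.} Then $\gamma$ is a singular limit of levels, or else $\cf\gamma<\theta<\gamma<\theta^*$ for some level $\theta$. Either way there is a $\sigma'$ with $\sigma\leq\cf\gamma<\sigma'<\gamma$. Case 2 provides a name $\dot\Phi'$ for a function which works for $\sigma'$, $\gamma$ and $a$. Let $p\in\Phi(q)$ if $p\rs\sigma'\in\Phi_{\sigma'}(q\rs\sigma')$ and $p\rs\sigma'$ forces the following: if the terms of $q\rs\sigma'$ are in the generic filter, then $p\rs[\sigma',\gamma)\in\dot\Phi'(q\rs[\sigma',\gamma))$.

Suppose $q$ obeys $\Phi$. The coordinates below $\sigma'$ are handled by $\Phi_{\sigma'}$. If $i\geq\sigma'$ is a club coordinate in $\supp q$ and $q\rs i\in\K(\sigma,i,a)$, then $q\rs[\sigma',\gamma)$ obeys $\Phi'$ and $q\rs[\sigma',i)\in\K(\sigma',i,a)$. Hence $h_q(i)\notin S_i$.
\end{proof}

It follows that every level $\theta$ remains regular, and that $M_\gamma$ is a $\theta$-distributive extension of $M_\theta$ for $\gamma\geq\theta$. This is immediate for ordinary levels. Suppose $\theta=\lambda^+$ is critical. A sequence of length less than $\lambda$ lies in some $M_\sigma$ with $\sigma<\lambda$, so it is not cofinal in $\theta$. A sequence of length $\lambda$ is determined by $\cf\lambda$ of its initial segments, so it lies in $M_\theta$. By the chain condition, every subset of a level $\theta$ appears in some $M_\gamma$ with $\gamma<\theta^*$.

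\subsection{Threads}

Next we compare the models $M_\gamma^{\sigma,a}$.

\begin{definition}
Suppose $I$ is a set of trace coordinates below $\gamma$. A \emph{$\sigma$-thread for $I$} is a pointwise nondecreasing and continuous sequence $\langle t_\eta:\eta<\sigma\rangle$ of functions on $I$ such that
\begin{enumerate}
\item $\{t_\eta:\eta<\sigma\}$ and $\{h_p\rs I:p\in G_\gamma\}$ are mutually cofinal in the pointwise order, and
\item $t_\eta(i)\notin B_i$ for all $i\in I$ and all limit $\eta$.
\end{enumerate}
\end{definition}

The heights of the initial segments of the generic sequence for $\K(\sigma,\gamma,a)$ form a $\sigma$-thread for $I(\sigma,\gamma,a)$. Restricting it gives threads for all subsets of $I(\sigma,\gamma,a)$.

\begin{lemma}\label{lemma_comparison}
Suppose $\sigma\leq\sigma'\leq\gamma$, and $U$ is a $\sigma$-distributive extension of $M_\gamma$ with a $\sigma$-thread for $I=I(\sigma',\gamma,a)$. Then $\K(\sigma',\gamma,a)$ is $\sigma$-closed in $U$.
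\end{lemma}

\begin{proof}
Consider the conditions $q$ of limit length with $h_q\rs I=t_\eta$ for some limit $\eta$. By the continuity of the thread, this set is closed under unions of chains of length less than $\sigma$. To see that it is dense, append to a given condition a decreasing sequence $\langle p_n:n<\omega\rangle$ from $G_{\sigma',\gamma}$ such that $h_{p_n}\rs I\leq t_{\eta_n}\leq h_{p_{n+1}}\rs I$, with the $\eta_n$ increasing.
\end{proof}

\begin{lemma}\label{lemma_factor}
Suppose $\sigma\leq\beta\leq\gamma$ and $a\cap[\beta,\gamma)=\emptyset$. Let $U$ be a $\sigma$-distributive extension of $M_\beta$ with a $\sigma$-thread for $I=I(\sigma,\beta,a)$. Then $(\P_\gamma/G_\beta)*\dot\K(\sigma,\gamma,a)$ is equivalent in $U$ to a $\sigma$-closed poset.
\end{lemma}

\begin{proof}
Let $\K=\K(\sigma,\gamma,a)$, and let $\Phi$ be as in Proposition \ref{proposition_distributive}. We use the quotient of Lemma \ref{lemma_limit}. Let $\mathbb D$ be the set of runs $q$ in $\P_{\sigma,\gamma}$ of limit length such that
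\begin{itemize}
\item the Boolean value $\|q\in\dot\K\|$ is nonzero,
\item every proper initial segment of $q$ is forced into $\dot\K$ by a term of $q$, and
\item $q$ obeys $\Phi$, and $h_q\rs I=t_\eta$ for some limit $\eta$.
\end{itemize}
Order $\mathbb D$ by end extension. By Lemma \ref{lemma_limit}, it is closed under unions of chains of length less than $\sigma$.

The map $q\mapsto(\|q\in\dot\K\|,\check q)$ preserves order and incompatibility, so it remains to see that its range is dense. Suppose $p$ forces $q\in\dot\K$. We may assume that $p$ extends all terms of $q$. Append to $q$ a decreasing sequence $\langle p_n:n<\omega\rangle$ from the quotient with $p_0=p$. Choose $p_{n+1}$ to lie in $\Phi(u)$ for every initial segment $u$ of the run built so far, and interleave the heights with the thread as in Lemma \ref{lemma_comparison}. Such a choice is possible, because any generic filter $G_{\sigma,\gamma}$ which extends $G_{\sigma,\beta}$ and contains $p_n$ contains a suitable condition. The resulting run is in $\mathbb D$ by Lemma \ref{lemma_limit}, and its image extends $(p,\check q)$.
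\end{proof}

\begin{corollary}\label{corollary_linked}
Suppose $\sigma\leq\gamma$.
\begin{enumerate}
\item If $\sigma\leq\sigma'\leq\gamma$ and $a\subseteq a'$, then $M_\gamma^{\sigma',a'}$ is contained in a $\sigma$-closed extension of $M_\gamma^{\sigma,a}$.
\item $M_\gamma^{\sigma,a}$ is a $\sigma$-distributive extension of $M_\sigma$. It is a $\sigma$-closed extension if $a\cap[\sigma,\gamma)=\emptyset$.
\item If $\sigma\leq\beta\leq\gamma$ and $a\cap[\beta,\gamma)=\emptyset$, then $M_\beta^{\sigma,a}$ and $M_\gamma^{\sigma,a}$ have a common $\sigma$-closed extension. This includes the case of two mutually generic copies of $M_\gamma^{\sigma,a}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma \ref{lemma_factor} with $\beta=\sigma$ gives the second part of (2). The first part then follows from Lemma \ref{lemma_comparison}, applied in $M_\gamma^{\sigma,\emptyset}$. Now (1) follows from Lemma \ref{lemma_comparison}. For (3), apply the two lemmas to the model generated by both extensions.
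\end{proof}

Notice that in $M_\gamma^{\sigma,a}$ every level $\theta\in[\sigma,\gamma)$ has cofinality $\sigma$, as the heights at the coordinate $\theta$ show. If $\gamma>\sigma$ is inaccessible in $V$, then $\gamma$ also has cofinality $\sigma$ there, as the supports show.

\begin{corollary}\label{corollary_nonnull}
Suppose $S\subseteq\theta$ is not null at $\beta$. Then there are $\sigma_0\leq\theta$ and $a_0$ such that $S$ is stationary in every $M_\gamma^{\sigma,a}$ with $\beta\leq\gamma<\theta^*$, $\sigma_0\leq\sigma\leq\theta$ and $a\supseteq a_0$. In particular, $S$ is stationary in $M_{\theta^*}$.
\end{corollary}

\begin{proof}
Choose $\sigma_0$ and $a_0\subseteq\beta$ such that $S$ is stationary in some $M_\beta^{\sigma_0,a_0}$. Apply part (3) and then part (1) of Corollary \ref{corollary_linked}.
\end{proof}

\section{Large sets and tame models}\label{section_large}

In this section we fix a level $\theta$ and put $\mu=\theta^*$. We assume that the iteration has been defined up to $\mu$ and that it is forced to have the following property.

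\begin{definition}\label{definition_rich}
The iteration is \emph{rich at $\theta$} if the following holds in $M_\mu$. Suppose $\Q$ is
\begin{enumerate}[(i)]
\item the trivial poset, or
\item $\T(\theta,O)$ below a condition, where $O\in\F^2_\theta$ is $\tau_2$-open, or
\item $\Add(\theta)$ below a condition.
\end{enumerate}
Suppose $\dot\R\in H(\mu)$ is a $\Q$-name for a poset in which all decreasing sequences of length less than $\theta$ have lower bounds. Then there are unboundedly many $\beta<\mu$ such that $\Q_\beta*\dot\Q_{\beta+1}=\Q*\dot\R$, the coordinate $\beta+1$ is closed and, in case (iii), the set $E$ added at $\beta$ satisfies $\theta\notin d_2(E)$.
\end{definition}

Since collapses are among these posets, $\mu=\theta^+$ in $M_\mu$. Also $\theta^{<\theta}=\theta$ there, because all the relevant sequences lie in $M_\theta$.

\begin{definition}
Suppose $\bar\mu\in(\theta,\mu)$ is inaccessible in $V$. A model $N\supseteq M_{\bar\mu}$ of ZFC is \emph{tame at $\bar\mu$} if there are $\beta\in[\bar\mu,\mu)$ with $N\subseteq M_\beta$, and a finite set $a_0$, with the following property. For all $\sigma\leq\theta$ and $a\supseteq a_0$ there is a finite set $s$, with $\{\bar\mu,\beta\}\subseteq s\subseteq[\bar\mu,\beta]$, such that whenever $\vec K=\langle K_\gamma:\gamma\in s\rangle$ is generic over $M_\beta$ for $\prod_{\gamma\in s}\K(\sigma,\gamma,a)$,
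\[M_\beta[\vec K]\text{ is a $\sigma$-strategically closed extension of }N[K_{\bar\mu}].\]
\end{definition}

By Lemma \ref{lemma_comparison}, this model $M_\beta[\vec K]$ is also a $\sigma$-closed extension of $M_\beta[K_\beta]=M_\beta^{\sigma,a}$.

\begin{lemma}\label{lemma_tame}
Tameness at $\bar\mu$ has the following properties.
\begin{enumerate}
\item $M_{\bar\mu}$ is tame. If $\beta$ witnesses that $N$ is tame, then so does every $\beta'\in[\beta,\mu)$.
\item If $N\supseteq M_{\bar\mu}$ has a tame $\theta$-strategically closed extension, then $N$ is tame.
\item Suppose $\beta$ witnesses that $N$ is tame, $\beta+1$ is a closed coordinate, and $M_{\beta+2}=M_\beta[g]$, where $g$ is generic over $M_\beta$ for a poset in $N$. Then $N[g]$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
For a given $\sigma$, all of the models involved have the same sequences of length less than $\sigma$.

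(1) For $M_{\bar\mu}$ take $\beta=\bar\mu$. For the second assertion, fix $\sigma$ and $a$. We can move from $\beta$ to $\beta'$ in finitely many steps $\gamma<\gamma'$, such that at each step either $a\cap[\gamma,\gamma')=\emptyset$, or $\gamma\in a$ and $\gamma'=\gamma+1$. At each step we add $\gamma'$ to $s$. In the first case the new model is a $\sigma$-closed extension of the old one, by Lemma \ref{lemma_factor}. In the second case we force with the $\sigma$-strategically closed poset $\Q_\gamma$, and then with $\K(\sigma,\gamma+1,a)$, which is $\sigma$-closed by Lemma \ref{lemma_comparison}.

(2) If $N[g]$ is the tame extension, then $N[g][K_{\bar\mu}]=N[K_{\bar\mu}][g]$ is a $\sigma$-strategically closed extension of $N[K_{\bar\mu}]$.

(3) Add $\beta$ to $a_0$ if it is a trace coordinate. Given $\sigma$ and $a$, take the set $s$ for $N$, and let $\vec K$ be generic over $M_{\beta+2}$. Write $M_\beta[\vec K]=N[K_{\bar\mu}][C]$, where $C$ is generic for a $\sigma$-strategically closed poset. Since $g$ is generic over this model, $M_{\beta+2}[\vec K]=N[g][K_{\bar\mu}][C]$ is an extension of $N[g][K_{\bar\mu}]$ by the same poset. We have $I(\sigma,\beta+2,a)=I(\sigma,\beta,a)$, so by Lemma \ref{lemma_comparison} we may add $\beta+2$ to $s$.
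\end{proof}

Let $U$ be a $\mu$-distributive set-generic extension of $M_\mu$. Write $U=V[Z]$, where $Z$ is generic for a poset $\mathbb S\in V$.

\begin{definition}
An elementary embedding $j:H(\bar\chi)^V\to H(\chi)^V$ in $V$, where $\bar\chi<\mu<\chi$ are regular in $V$, is \emph{good} if
\begin{enumerate}
\item it has a critical point $\bar\mu>\theta$, with $j(\bar\mu)=\mu$,
\item $\mathbb S\in\ran j$, and $\bar Z=j^{-1}[Z]$ is generic over $V$ for $j^{-1}(\mathbb S)$, and
\item $N_j=V[\bar Z]$ is tame at $\bar\mu$.
\end{enumerate}
A set $A\subseteq\mu$ is \emph{$\theta$-large in $U$} if, for every regular $\chi>\mu$ with $\mathbb S\in H(\chi)^V$ and every $x\in H(\chi)^V$, there is a good embedding into $H(\chi)^V$ with $x$ in its range and critical point in $A$. Otherwise $A$ is \emph{$\theta$-small in $U$}.
\end{definition}

A good embedding lifts in $U$ to $j:H(\bar\chi)^{N_j}\to H(\chi)^U$. We say that $j$ \emph{captures} a set if a name for that set is in its range. We always assume that the iteration up to $\mu$ and the filter $G_\mu$ are captured. Their preimages are then the iteration up to $\bar\mu$ and $G_{\bar\mu}$.

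\begin{remark}\label{remark_small}
We record some consequences of the definition.
\begin{enumerate}
\item A good embedding which captures $H(\chi)^V$, where $\mathbb S\in H(\chi)^V$, restricts to a good embedding into $H(\chi)^V$. So if smallness is witnessed by a pair $(\chi,x)$, then it has a witness at every sufficiently large $\chi$. Hence the small sets form an ideal.
\item Largeness does not depend on the presentation $U=V[Z]$. Given a second presentation, capture names which compute the two generic filters from each other. The resulting models $N_j$ are equal.
\item The critical point of a good embedding has cofinality $\theta$ in $U$ and belongs to every captured club. So $\mu\setminus\cof(\theta)$ and all nonstationary sets are small. We may therefore call a subset $A$ of an ordinal of cofinality $\mu$ large or small according as $c^{-1}A$ is, for any normal map $c$ from $\mu$ to that ordinal.
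\item That $(\chi,x)$ witnesses smallness can be verified in every sufficiently large $H(\chi')^U$. Besides $A$, $\chi$ and $x$, the parameters needed are $\mathbb S$, $Z$, a large enough $H(\chi_1)^V$, and the set of triples $(\bar\mu,\bar{\mathbb S},\bar Z)$ in $H(\mu)$ for which $V[\bar Z]$ is tame at $\bar\mu$. This last set belongs to $M_\mu$, has hereditary size $\mu$, and does not depend on $U$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{lemma_start}
The set $\mu$ is $\theta$-large in $M_\mu$.
\end{lemma}

\begin{proof}
We use Magidor's argument from \cite{Mag71}. Given $\chi$ and $x$, let $k:V\to M$ witness that $\mu$ is $|H(\chi)|$-supercompact. Then $k\rs H(\chi)\in M$. By elementarity there is in $V$ an embedding $j:H(\bar\chi)\to H(\chi)$, with $\bar\chi<\mu$ regular, which sends its critical point $\bar\mu$ to $\mu$ and has $x$, $\theta$ and the iteration in its range. For $Z=G_\mu$ we obtain $N_j=M_{\bar\mu}$, which is tame.
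\end{proof}

The purpose of tameness is to ensure that stationary sets reflect at the critical points of good embeddings.

\begin{lemma}\label{lemma_reflection}
Suppose $\nu<\theta$ is regular and $S\subseteq\mu\cap\cof(\nu)$ is stationary in $U$. Then $\mu\setminus d_1(S)$ is $\theta$-small in $U$.
\end{lemma}

\begin{proof}
Let $j$ be a good embedding which captures $S$, and let $N=N_j$. We show that $\bar S=S\cap\bar\mu$ is stationary in $U$. By elementarity, $N$ satisfies that $\bar\mu=\theta^+$, that $\theta^{<\theta}=\theta$ and that $\bar S$ is stationary. Choose $\sigma$ with $\nu<\sigma\leq\theta$. Let $\beta$ and $a$ witness that $N$ is tame, with $\beta$ so large that $M_\beta$ contains a normal map $c:\theta\to\bar\mu$.

We first show that $\K=\K(\sigma,\bar\mu,a)$ preserves the stationarity of $\bar S$ over $N$. Let $\mathbb L$ be the product of the posets $\K(\sigma,\gamma,a)$, for $\sigma\leq\gamma<\bar\mu$, with supports of size less than $\sigma$. By Lemma \ref{lemma_comparison}, $\mathbb L$ is $\sigma$-closed in $M_\beta^{\sigma,a}$, so it adds no sequences of length less than $\sigma$ over $N$. In $N$ its factors have size at most $\theta$, so it has the $\bar\mu$-chain condition. Let $N'$ be an extension of $N$ by $\mathbb L$. In $N'$ the set $\bar S$ is stationary, and for each $\gamma\in[\sigma,\bar\mu)$ we have a $\sigma$-thread $t^\gamma$ for $I(\sigma,\gamma,a)$.

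For $q\in\K$, let $\gamma(q)<\bar\mu$ be the least ordinal $\geq\sigma$ which includes $\supp q$. Consider the $q\in\K$ of limit length such that, whenever $\zeta<\lh q$ and $\gamma=\gamma(q|\zeta)$, the function $h_q\rs I(\sigma,\gamma,a)$ equals $t^\gamma_\eta$ for some limit $\eta$. This set is closed under unions of chains of length less than $\sigma$. It is dense by the interleaving argument of Lemma \ref{lemma_comparison}, since fewer than $\sigma$ threads have to be considered at each of the $\omega$ steps. So $\K$ is $\sigma$-closed in $N'$. By Fact \ref{fact_approachable}, $\K$ preserves the stationarity of $\bar S$ over $N'$, and hence over $N$.

Now $\bar\mu$ has cofinality $\sigma$ in $N[K_{\bar\mu}]$. By tameness, $\bar S$ is stationary in $M_\beta[\vec K]$, and therefore in $M_\beta^{\sigma,a}$. So $c^{-1}\bar S$ is not null at $\beta$. By Corollary \ref{corollary_nonnull} it is stationary in $M_\mu$, and hence in $U$.
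\end{proof}

Next we show that largeness survives each kind of forcing that we need.

\begin{proposition}\label{proposition_preservation}
Suppose $A\subseteq\mu$ is in $U$.
\begin{enumerate}
\item If $A$ is $\theta$-small in $U$, then it is $\theta$-small in every $\mu$-strategically closed extension of $U$.
\item If $A$ is $\theta$-large in $U$, then it is $\theta$-large in every $\mu$-closed extension of $U$.
\item If $A$ is $\theta$-large in $U$ and $O\supseteq A$ is a $\tau_2$-open subset of $\mu$, then $A$ is $\theta$-large in every extension of $U$ by $\T(\mu,O)$.
\item Suppose $A$ is $\theta$-large in $U$ and $\langle X_\delta:\delta<\mu\rangle\in U$, where $X_\delta\subseteq\delta$. If $E$ is generic over $U$ for $\Add(\mu)$, then $\{\delta\in A:\delta\notin\cl_2(E\mathbin\triangle X_\delta)\}$ is $\theta$-large in $U[E]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\R\in U$ be the poset in question, and present the extension as $V[Z*H]$. For (1), notice that an embedding which is good for $V[Z*H]$ and captures the relevant objects is good for $V[Z]$, by elementarity and Lemma \ref{lemma_tame}(2).

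We prove (2)--(4) together. In (2) we replace $\R$ by its closed dense subset. Suppose $r\in\R$ forces that $(\chi,x)$ witnesses the smallness of the set in question, where $\chi$ is large. Take an embedding $j$ into $H(\chi)^V$ which is good for $U$, has critical point $\bar\mu\in A$, and captures $x$, $r$, $\R$ and the other data. Let $N=N_j$, and let $\bar\R$ and $\bar r$ be the preimages of $\R$ and $r$. In $M_\mu$ fix a normal map $c:\theta\to\bar\mu$.

We claim that there is a $\beta$ witnessing the tameness of $N$ such that $\beta+1$ is closed and $M_{\beta+2}=M_\beta[g]$, where $g\subseteq\bar\R$ is generic over $M_\beta$ and $\bar r\in g$. In (2), the poset $\bar\R$ is $\theta$-closed in $M_\mu$, and we use Definition \ref{definition_rich}(i). In (3), we have $\bar\R=\T(\bar\mu,O\cap\bar\mu)^N$. Since $\bar\mu\in O$, Lemma \ref{lemma_invariance} shows that $c^{-1}O$ is a $\tau_2$-open member of $\F^2_\theta$. So we may use Lemma \ref{lemma_transfer}(1) and Definition \ref{definition_rich}(ii). In (4), we use Lemma \ref{lemma_transfer}(2) with $X=X_{\bar\mu}$, together with Definition \ref{definition_rich}(iii). By Lemma \ref{lemma_invariance}, the set $\bar E$ added by $g$ then satisfies $\bar\mu\notin d_2(\bar E\mathbin\triangle X_{\bar\mu})$.

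By Lemma \ref{lemma_tame}(3), $N[g]$ is tame. Moreover, $j[g]\in U$ has a lower bound $r^*\in\R$. In (2) this holds because $g$ has size at most $\theta$ and is ${<}\theta$-directed, so it is generated by a decreasing sequence of length at most $\theta<\mu$. In (3) and (4), $j$ is the identity on $\bar\R$, and we let $r^*=(\bigcup g)^\frown0$. In (3) this is a condition because $\bar\mu\in O$.

Let $H$ be generic over $U$ with $r^*\in H$. Then $r\in H$ and $j^{-1}[Z*H]=\bar Z*g$. So $j$ is good for $V[Z*H]$, it has $x$ in its range, and its critical point lies in the set in question. This contradicts the choice of $r$.
\end{proof}

By parts (1) and (2), two models with a common $\mu$-closed extension agree about the $\theta$-largeness of the sets that they share.

\section{Forcing guiding ultrafilters}\label{section_main}

We now choose the iterands. Suppose $\kappa=\lambda^+$ is a critical level, $\kappa<\gamma<\kappa^*$, and the iteration has been defined up to $\gamma$ and is rich at all levels below $\kappa$.

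\begin{definition}
Suppose $A\subseteq\kappa$ is in $M_\gamma$ and $\theta<\lambda$ is a level. We say that $A$ is \emph{$(\theta,a)$-large at $\gamma$} if it is $\theta$-large in $M_\gamma^{\theta^*,a}$. Otherwise it is \emph{$(\theta,a)$-small at $\gamma$}. We say that $A$ is \emph{negligible at $\gamma$} if there are $a_0$ and $\theta_0<\lambda$ such that $A$ is $(\theta,a)$-small at $\gamma$ for all $a\supseteq a_0$ and all levels $\theta\in(\theta_0,\lambda)$.
\end{definition}

By Corollary \ref{corollary_linked}(3), these notions do not depend on the auxiliary generic filter, so they are defined in $M_\gamma$. The negligible sets form an ideal.

We call a level $\theta$ \emph{complete} if the iteration is rich at $\theta$ and, when $\theta$ is critical, $M_{\theta^*}$ contains a guiding ultrafilter $W_\theta$ on $\theta$, no member of which is negligible at any stage in $(\theta,\theta^*)$. Later levels add no subsets of $\theta$, so $W_\theta$ remains a guiding ultrafilter. Our aim is to make every level complete.

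\subsection{Negligible sets}

In this subsection we assume that all levels below $\kappa$ are complete. The models $M_\gamma$, for $\gamma\geq\kappa$, have the same bounded subsets of $\kappa$. So they agree about derivatives and ranks below $\kappa$. By Lemma \ref{lemma_coincide}, $\rho_{n+1}=\ell\circ\rho_n$ below $\kappa$ for all $n\geq1$. Let $r_n$ and $D$ be defined for $\kappa$ as in Section \ref{section_ranks}.

\begin{lemma}\label{lemma_negligible}
Suppose $\kappa<\gamma<\kappa^*$.
\begin{enumerate}
\item Nonstationary sets of $M_\gamma$ are negligible at $\gamma$. If $S\subseteq\kappa\cap\cof(\nu)$ is not null at $\gamma$, where $\nu$ is regular, then $\kappa\setminus d_1(S)$ is negligible at $\gamma$.
\item A set which includes $\kappa\cap\cof(\theta)$ for unboundedly many levels $\theta<\lambda$ is not negligible at $\kappa+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Remark \ref{remark_small}(3), Corollary \ref{corollary_nonnull} and Lemma \ref{lemma_reflection}. For (2), fix $a$. For all large $\theta<\lambda$ we have $a\cap[\theta^*,\kappa+1)=\emptyset$, so $M_{\kappa+1}^{\theta^*,a}$ is a $\theta^*$-closed extension of $M_{\theta^*}$. By Lemma \ref{lemma_start} and Proposition \ref{proposition_preservation}(2), $\kappa\cap\cof(\theta)$ is $\theta$-large there.
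\end{proof}

The next proposition connects the ultrafilters at different levels. It will allow us to keep discrete sets out of $W_\kappa$.

\begin{proposition}\label{proposition_closure}
If $A$ is negligible at $\gamma$, then so is $\cl_2(A)$.
\end{proposition}

\begin{proof}
Let $a_0$ and $\theta_0$ witness that $A$ is negligible. We may assume that $\theta_0$ is a level and that $a_0\cap\lambda\subseteq\theta_0$. Put $C=\cl_2(A)$. We show by induction on the levels $\theta\in(\theta_0,\lambda)$ that $C$ is $(\theta,a)$-small for all $a\supseteq a_0$. If $\theta$ is ordinary, then ordinals of cofinality $\theta$ are $\tau_2$-isolated, so $C$ and $A$ agree on $\cof(\theta)$. Suppose then that $\theta=\nu^+$ is critical. Fix $a\supseteq a_0$, let $\mu=\theta^*$ and $U=M_\gamma^{\mu,a}$, and let $c:\mu\to\kappa$ be a normal map in $U$. We first prove the following.
\begin{enumerate}
\item[$(\dagger)$] If $\theta'\in(\theta_0,\nu)$ is a level, $\sigma=(\theta')^*$ and $a_1\subseteq\mu$, then $\K(\sigma,\mu,a_1)$ forces over $U$ that $c^{-1}C$ is $\theta'$-small.
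\end{enumerate}

Let $U'$ be an extension of $U$ by this poset, and let $a'=a_0\cup a_1\cup(a\setminus\mu)$. Then
\[I(\sigma,\gamma,a')=I(\sigma,\mu,a_1)\cup I(\mu,\gamma,a).\]
By Lemma \ref{lemma_comparison}, both $\K(\mu,\gamma,a)$ and $\K(\sigma,\mu,a_1)$ are $\sigma$-closed in $M_\gamma^{\sigma,a'}$. In particular, $U'$ is a $\sigma$-distributive extension of $M_\gamma$. In $U'$ we have $\cf\mu=\sigma$, so the $\mu$-thread for $I(\mu,\gamma,a)$ can be thinned to a $\sigma$-thread. Together with the thread for $I(\sigma,\mu,a_1)$, it gives a $\sigma$-thread for $I(\sigma,\gamma,a')$. So $\K(\sigma,\gamma,a')$ is $\sigma$-closed in $U'$. Thus $U'$ and $M_\gamma^{\sigma,a'}$ have a common $\sigma$-closed extension, and $(\dagger)$ follows from the inductive hypothesis.

Suppose now that $C$ is $\theta$-large in $U$. Since $A$ is small, $d_2(C)$ is large. Choose a good embedding $j$ with $c(\bar\mu)\in d_2(C)$ which captures $c^{-1}C$ and names for the witnesses to $(\dagger)$, with $\chi$ large enough for Remark \ref{remark_small}(4) to apply. For each $\theta'<\nu$, the last parameter in that remark has hereditary size less than $\theta$, so it is fixed by $j$. By elementarity, for all $\theta'$ and $\sigma$ as in $(\dagger)$ and all $a_1$, the poset $\K(\sigma,\bar\mu,a_1)$ forces over $N_j$ that $\bar C=\bar\mu\cap c^{-1}C$ is $\theta'$-small.

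Let $\beta$ and $a_2$ witness that $N_j$ is tame, with $\beta$ so large that $M_\beta$ contains a normal map $c':\theta\to\bar\mu$. Let $a_1\supseteq a_2$, and let $\theta'$ and $\sigma$ be as above. By Proposition \ref{proposition_preservation}(1), $\bar C$ is $\theta'$-small in the corresponding model $M_\beta[\vec K]$. By Proposition \ref{proposition_preservation}(2), it is therefore $\theta'$-small in $M_\beta^{\sigma,a_1}$. So the set $C'=(c')^{-1}\bar C\subseteq\theta$ is negligible at $\beta$, and hence $C'\notin W_\theta$.

On the other hand, Lemma \ref{lemma_invariance}, applied to $c\circ c'$, shows that $C'$ is $\tau_2$-closed in $\theta$ and that $\theta\in d_2(C')$. By Lemma \ref{lemma_guiding}, this implies $C'\in W_\theta$, a contradiction.
\end{proof}

In $M_\gamma$, let $J_\gamma$ be the ideal on $\kappa$ generated by the sets which are negligible at $\gamma$, together with the $\tau_n$-discrete sets for $2\leq n\in D$. Define
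\[A^{n,0}=A,\qquad A^{n,k+1}=A^{n,k}\cap d_n(A^{n,k}).\]
These sets decrease as $n$ and $k$ increase. The set $A\setminus A^{n,k}$ is a union of $k$ sets which are $\tau_n$-discrete. If $Y$ is $\tau_n$-open, then $(A\cap Y)^{n,k}=A^{n,k}\cap Y$.

\begin{lemma}\label{lemma_ideal}
A set $A\in P(\kappa)^{M_\gamma}$ belongs to $J_\gamma$ if and only if either $A$, or some $A^{n,k}$ with $2\leq n\in D$, is negligible at $\gamma$.
\end{lemma}

\begin{proof}
The reverse direction is clear, and so is the case $D=\{1\}$. For the forward direction, note first that if $X$ is a union of $k$ sets which are $\tau_n$-discrete, then $X^{n,k}=\emptyset$. This follows by induction on $k$, since each point of $X$ has an open punctured neighborhood which misses one of the $k$ sets. Now let $A\in J_\gamma$. Write $A=A_0\cup X$, where $A_0$ is negligible and $X$ is such a union for some $2\leq n\in D$. The sets $A$ and $X$ agree on the $\tau_n$-open set $\kappa\setminus\cl_2(A_0)$. Hence $A^{n,k}\subseteq\cl_2(A_0)$, and Proposition \ref{proposition_closure} applies.
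\end{proof}

\begin{lemma}\label{lemma_base}
No finite intersection of the sets in Definition \ref{definition_guiding}(b) belongs to $J_{\kappa+1}$.
\end{lemma}

\begin{proof}
For all sufficiently large $m\in D$, where $m=\max D$ if $D$ is finite, the intersection includes a set of the form
\[Y=\{\delta<\kappa:\rho_n(\delta)>\xi_n\text{ for $1\leq n\leq m$, and }\rho_{m+1}(\delta)\geq\xi\},\]
with $\xi_n<r_n$ and $\xi<r_{m+1}$. By Lemma \ref{lemma_ideal}, it suffices to show that no $Y^{m,k}$ is negligible.

Let $Y_0$ be the $\tau_m$-open set defined by the conditions $\rho_n>\xi_n$ for $1\leq n<m$. For $l<\omega$ let $\zeta_l=\xi_m+\omega^\xi\cdot(l+1)$. Then $\xi_m<\zeta_l<r_m$ and $\ell(\zeta_l)=\xi$. So the points of $Y_0$ of $\tau_m$-rank $\zeta_l$ belong to $Y$, and by induction on $l$ they belong to $Y^{m,l}$.

Put $\alpha_m=\zeta_k$, and put $\alpha_n=\xi_n+\omega^{\alpha_{n+1}}$ for $1\leq n<m$. By downward induction, $\xi_n<\alpha_n<r_n$. If $\rho_1(\delta)=\alpha_1$, then $\rho_n(\delta)=\alpha_n$ for $1\leq n\leq m$, so $\delta\in Y^{m,k}$. Thus $Y^{m,k}$ includes $\kappa\cap\cof(\theta)$, where $\theta<\lambda$ is the level with $\rho_1(\theta)=\alpha_1$. Increasing $\xi_1$ only shrinks $Y$, so $Y^{m,k}$ includes $\kappa\cap\cof(\theta)$ for unboundedly many $\theta<\lambda$. Now apply Lemma \ref{lemma_negligible}(2).
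\end{proof}

\begin{lemma}\label{lemma_persistence}
Suppose $\kappa<\beta<\gamma<\kappa^*$, and $A$ is $(\theta,a)$-large at $\beta$.
\begin{enumerate}
\item If $a\cap[\beta,\gamma)=\emptyset$, then $A$ is $(\theta,a)$-large at $\gamma$.
\item Suppose $\beta$ is a trace coordinate whose parameter $O$ is $\tau_2$-open and includes $A$. Then $A$ is $(\theta,a\cup\{\beta\})$-large at $\beta+1$, and $B_\beta$ is not null at $\beta+1$.
\item Suppose $\beta$ is a closed coordinate at which $\Add(\kappa)$, below some condition, adds $E$. Let $\langle X_\delta:\delta<\kappa\rangle\in M_\beta$, where $X_\delta\subseteq\delta$. Then $\{\delta\in A:\delta\notin\cl_2(E\mathbin\triangle X_\delta)\}$ is $(\theta,a)$-large at $\beta+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Corollary \ref{corollary_linked}(3). For the other parts, let $\mu=\theta^*$ and $U=M_\beta^{\mu,a}$, and fix a normal map $c:\mu\to\kappa$ in $U$. Let $U'$ be the extension of $U$ by $\Q_\beta$. Put $a'=a\cup\{\beta\}$ in (2), and $a'=a$ in (3). Then $I(\mu,\beta+1,a')=I(\mu,\beta,a)$. So by Lemma \ref{lemma_comparison}, $U'$ and $M_{\beta+1}^{\mu,a'}$ have a common $\mu$-closed extension, and it suffices to work in $U'$.

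In (2), the set $c^{-1}O$ is $\tau_2$-open, by Lemma \ref{lemma_invariance} applied to the initial segments of $c$. By Lemma \ref{lemma_transfer}, $U'$ is obtained from $U$ by forcing with $\T(\mu,c^{-1}O)$ and then with a $\mu$-closed poset. So $A$ is $\theta$-large in $U'$, by parts (3) and (2) of Proposition \ref{proposition_preservation}. The same factorization shows that $c^{-1}B_\beta$ is stationary in $U'$, so $B_\beta$ is not null.

In (3), factor $\Add(\kappa)$ by Lemma \ref{lemma_transfer}(2) with $X=\emptyset$. Apply Proposition \ref{proposition_preservation}(4) to $c^{-1}A$ and the sets $c^{-1}X_{c(\eta)}$, and then apply Proposition \ref{proposition_preservation}(2). The conclusion follows from Lemma \ref{lemma_invariance}.
\end{proof}

\subsection{The construction}

\begin{proposition}\label{proposition_complete}
Suppose all levels below a level $\kappa$ are complete. Then the iterands of level $\kappa$ can be chosen so that $\kappa$ is complete.
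\end{proposition}

\begin{proof}
Suppose first that $\kappa$ is ordinary. Then $\kappa$ is the successor of a regular cardinal in the extension, so it is $\tau_2$-isolated. Hence richness is obtained by bookkeeping, which is possible by the $\kappa^*$-chain condition.

Suppose $\kappa$ is critical. Along with the iterands, we choose names for an increasing sequence $\langle W^\gamma:\kappa<\gamma<\kappa^*\rangle$ such that, in $M_\gamma$,
\[W^\gamma\text{ is an ultrafilter on $\kappa$ disjoint from }J_\gamma.\]
By Lemma \ref{lemma_base}, we may choose $W^{\kappa+1}$ to contain the sets in Definition \ref{definition_guiding}(b). Fix a bookkeeping which presents each name for one of the following tasks at unboundedly many $\beta<\kappa^*$.
\begin{enumerate}[(T1)]
\item Given a set $S$ which is null at $\beta$, add a club disjoint from $S$.
\item Given $\Q*\dot\R$ as in Definition \ref{definition_rich}, force with it at $\beta$ and $\beta+1$. In case (ii), the requirement on $O$ is that it be a $\tau_2$-open member of $W^\beta$. In case (iii), put $Y=\kappa\setminus\cl_2(E)$ into $W^{\beta+1}$.
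\item Given $n\geq2$ with $n+1\in D$, and a $\tau_{n+1}$-open $O\in W^\beta$, add a set $E$ by $\Add(\kappa)$ and put $Y=Y(n,O,E)$ into $W^{\beta+1}$.
\end{enumerate}
If a name does not meet the stated requirement, we replace it by $S=\emptyset$, by $O=\kappa$ or by the trivial poset, as appropriate. Only case (ii) of (T2) produces trace coordinates.

We must check that $W^\gamma$ can always be chosen. Notice that if $A\in W^\beta$ and $2\leq n\in D$, then $A^{n,k}\in W^\beta$, since $A\setminus A^{n,k}\in J_\beta$. Suppose first that no set $Y$ has to be added at $\gamma$. By Lemma \ref{lemma_ideal}, it suffices to show that no $A\in\bigcup_{\beta<\gamma}W^\beta$ is negligible at $\gamma$. Fix $a_0$ and $\theta_0$.

If $\gamma$ is a limit, choose $\beta<\gamma$ with $A\in W^\beta$ and $a_0\cap\gamma\subseteq\beta$. There are $\theta>\theta_0$ and $a\supseteq a_0$ such that $A$ is $(\theta,a)$-large at $\beta$. This depends only on $a\cap\beta$, so we may assume that $a\cap[\beta,\gamma)=\emptyset$. By Lemma \ref{lemma_persistence}(1), $A$ is $(\theta,a)$-large at $\gamma$. The same argument works if $\gamma=\beta+1$ and $\beta$ is not a trace coordinate. If $\gamma=\beta+1$ and $\beta$ is a trace coordinate with parameter $O$, apply Lemma \ref{lemma_persistence}(2) to $A\cap O\in W^\beta$.

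Now suppose that $\gamma=\beta+1$ and a set $Y$ has to be added. We claim that $A\cap Y$ is not negligible at $\gamma$ for any $A\in W^\beta$. In (T2) this is Lemma \ref{lemma_persistence}(3) with $X_\delta=\emptyset$. In (T3) we may assume that $A\subseteq O\cap\{\rho_{n+1}>0\}$, because $r_{n+1}$ is a limit ordinal. For $\delta\in A$, choose a basic $\tau_{n+1}$-neighborhood of $\delta$ inside $O$, and remove $\delta$ from it to obtain $X_\delta$. Then $\delta\in d_n(X_\delta)\subseteq O$. Suppose that $\delta\in A$ and $\delta\notin\cl_2(E\mathbin\triangle X_\delta)$. Then $E$ and $X_\delta$ agree on a $\tau_2$-open neighborhood of $\delta$, and therefore so do $d_n(E)$ and $d_n(X_\delta)$. Hence $\delta\in Y$. So the claim again follows from Lemma \ref{lemma_persistence}(3).

If $D\neq\{1\}$, then in both tasks $Y$ is $\tau_m$-open for all sufficiently large $m\in D$. For such $m$ the set $(A\cap Y)^{m,k}=A^{m,k}\cap Y$ is not negligible, by the claim. So in every case Lemma \ref{lemma_ideal} gives $A\cap Y\notin J_\gamma$ for all $A\in W^\beta$. Thus $W^\beta\cup\{Y\}$ extends to an ultrafilter disjoint from $J_\gamma$.

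Let $W_\kappa=\bigcup_\gamma W^\gamma$. This is an ultrafilter on $\kappa$ in $M_{\kappa^*}$, and none of its members is negligible at any stage. Let us verify that it is guiding. Clauses (b), (c) and (e) hold by construction. Clause (d) holds by (T2), since each $B_\beta$ remains stationary by Lemma \ref{lemma_persistence}(2) and Corollary \ref{corollary_nonnull}. For (a), clubs belong to $W_\kappa$ by Lemma \ref{lemma_negligible}(1). Suppose $S$ is stationary in $M_{\kappa^*}$. We may assume that all of its elements have the same cofinality. By (T1), there is a stage $\gamma$ at which $S$ is not null. Then $d_1(S)\in W^\gamma$, by Lemma \ref{lemma_negligible}(1).

Finally, by Lemma \ref{lemma_guiding}, $\F^2_\kappa$ and $W_\kappa$ have the same $\tau_2$-open members. So (T2) makes the iteration rich at $\kappa$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{theorem_main}
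Suppose $\Omega$ is the least inaccessible limit of supercompact cardinals. There is a forcing extension in which $\Omega$ is inaccessible, no smaller cardinal is weakly inaccessible, and the following hold.
\begin{enumerate}
\item For $\alpha<\Omega$ and $1\leq n<\omega$, the cardinal $\aleph_{\alpha+1}$ has Cantor--Bendixson rank $\ell^n(\alpha)$ in $\tau_{n+1}$. In particular, it is $(n+1)$-s-reflecting if and only if $\ell^n(\alpha)>0$.
\item For $\delta<\Omega$ and $n\leq\omega$, a set is $n$-stationary in $\delta$ if and only if it is $n$-s-stationary in $\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Use Proposition \ref{proposition_complete} to make every level complete, and consider $M_\Omega$. By Proposition \ref{proposition_distributive}, every sequence of ordinals of length less than $\Omega$ lies in some $M_\sigma$. So $\Omega$ remains inaccessible. The regular uncountable cardinals below $\Omega$ are exactly the levels. Hence $\theta_\alpha=\aleph_{\alpha+1}$ and $\rho_1(\theta_\alpha)=1+\alpha$. Since $\ell(1+\alpha)=\ell(\alpha)$, both assertions follow from Lemma \ref{lemma_coincide}.
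\end{proof}

\begin{corollary}\label{corollary_optimal}
Suppose there is a set of supercompact cardinals of order type $\varepsilon_0+1$. Then there is a forcing extension in which
\begin{enumerate}
\item for $1\leq n<\omega$, the least nonisolated point of $\tau_{n+1}$ is $\aleph_{e_n+1}$, and
\item the least nonisolated point of $\tau_\omega$ is $\aleph_{\varepsilon_0+1}$, and this cardinal is $\omega$-stationary.
\end{enumerate}
By Theorem \ref{theorem_lower}, all of these values are the least possible.
\end{corollary}

\begin{proof}
Stop the construction after the level $\theta_{\varepsilon_0}$. This uses only the supercompact cardinals $\theta_\alpha^*$ for $\alpha\leq\varepsilon_0$. We have $\ell(\varepsilon_0)=\varepsilon_0$, and a point is nonisolated in $\tau_\omega$ exactly when it is nonisolated in every $\tau_n$.
\end{proof}

\section{Separating reflection from simultaneous reflection}\label{section_separation}

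By results of Magidor \cite{Mag82} and of Mekler and Shelah \cite{MS}, a $2$-reflecting cardinal need not be $2$-s-reflecting. A change at the last level of our construction separates the two hierarchies at all higher finite levels at once, even at a $2$-s-reflecting cardinal.

\begin{theorem}\label{theorem_separation}
Suppose there is a set of supercompact cardinals of order type $\varepsilon_0+1$. Then there is a forcing extension in which $\aleph_{\varepsilon_0+1}$ is $\omega$-reflecting and $2$-s-reflecting, but not $3$-s-reflecting.
\end{theorem}

\begin{proof}
Make all levels below $\kappa=\theta_{\varepsilon_0}$ complete. For $l<2$ let
\[P_l=\{\delta<\kappa:e_k<\rho_1(\delta)\leq e_{k+1}\text{ for some }k\equiv l\bmod2\}.\]
These sets are disjoint and $\tau_2$-clopen in $\kappa$. Fix $m\geq2$ and $\xi<\varepsilon_0$, and let $Y$ be the set of $\delta\in P_l$ such that $\rho_n(\delta)>\xi$ for $1\leq n<m$. This set is $\tau_m$-open. For all large $k\equiv l\bmod2$, the points with $\rho_1=e_{k+1}$ lie in $Y$ and have infinite $\tau_m$-rank, so they lie in every $Y^{m,k'}$. By Lemmas \ref{lemma_negligible}(2) and \ref{lemma_ideal}, $P_l$ and the sets in Definition \ref{definition_guiding}(b) generate a filter disjoint from $J_{\kappa+1}$.

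We repeat the construction of Proposition \ref{proposition_complete} with two sequences of ultrafilters, one containing $P_0$ and the other containing $P_1$. We use $\T(\kappa,O)$ only when $O$ belongs to both current ultrafilters. We perform (T3) for each sequence separately; the other sequence then passes through that closed coordinate with no new requirement. The verification is unchanged. In $M_{\kappa^*}$ we obtain ultrafilters $W_0\ni P_0$ and $W_1\ni P_1$ which satisfy (a), (b), (c) and (e). Clause (d) holds for all $\tau_2$-open $O\in W_0\cap W_1$.

By (a), $\F^2_\kappa\subseteq W_0\cap W_1$. So $\kappa$ is $2$-s-reflecting, and it is a $\tau_2$-limit point of both $P_0$ and $P_1$. No smaller ordinal is a $\tau_2$-limit point of both, so $\kappa$ is not $3$-s-reflecting.

Below $\kappa$ the two notions of $n$-stationarity agree, by Lemma \ref{lemma_coincide}. We prove the following by induction on $n$, for all $X\subseteq\kappa$.
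\begin{enumerate}
\item[$(\mathrm A_n)$] If $X$ is $n$-stationary in $\kappa$, then $d_n(X)\in W_0\cup W_1$.
\item[$(\mathrm B_n)$] If $n\geq1$ and $\cl_n(X)\in W_0\cap W_1$, then $X$ is $n$-stationary in $\kappa$.
\end{enumerate}
The statements $(\mathrm B_n)$, for $X=\kappa$, show that $\kappa$ is $\omega$-reflecting.

First, $(\mathrm B_n)$ follows from the statements $(\mathrm A_m)$ for $m<n$. Indeed, if $T$ is $m$-stationary in $\kappa$, then $d_m(T)$ is a $\tau_n$-open set which meets $\cl_n(X)$, so it meets $X$. Next, $(\mathrm A_0)$ and $(\mathrm A_1)$ follow from (a).

To prove $(\mathrm A_{n+1})$ for $n\geq1$, suppose that $d_{n+1}(X)\notin W_0\cup W_1$. By (c), the set $O=\kappa\setminus\cl_{n+1}(X)$ belongs to both ultrafilters. It suffices to find a set $E$ which is $n$-stationary in $\kappa$ and satisfies $d_n(E)\subseteq O$. For $n=1$ this is (d). For $n\geq2$, use (e) to choose $E_l$ with $Y(n,O,E_l)\in W_l$, and let $O_l=\kappa\setminus\cl_2(d_n(E_l)\setminus O)$. By (d), there is a stationary set $B^l$ with $d_1(B^l)\subseteq O_l\cup P_{1-l}$. Then $N_l=P_l\cap d_1(B^l)$ is a $\tau_2$-clopen subset of $O_l$ which belongs to $W_l$. Let $E=(E_0\cap N_0)\cup(E_1\cap N_1)$. The set
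\[d_n(E)=(d_n(E_0)\cap N_0)\cup(d_n(E_1)\cap N_1)\]
is contained in $O$ and belongs to both ultrafilters. By $(\mathrm B_n)$, $E$ is $n$-stationary in $\kappa$, as required.
\end{proof}

\begin{remark}
In the model of Theorem \ref{theorem_main}, the cardinal $\aleph_{\omega_1+1}$ is $\omega$-s-reflecting. By Theorem \ref{theorem_lower}(3), it is the first candidate for a nonisolated point of $\tau_{\omega+1}$. We do not know whether it, or any other successor cardinal, can be $(\omega+1)$-s-reflecting. Nor have we tried to optimize the large cardinal hypotheses.
\end{remark}

\end{document}
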